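\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{\,{\rm e}^{#1}\,}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\Ai}{\mathrm{Ai}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The pulling threshold for a chain under strain]
{A short proof of the pulling threshold for a chain of particles under strain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
Allman, Betz and Hairer showed that, in their model of a chain pulled at speed
$\ve$ under noise of strength $\si$, the side on which the chain breaks changes
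from deterministic to random near $\ve=\si^{4/3}$. We give a short,
self-contained proof of their theorems, with and without mass. A single
argument covers fast pulling, slow pulling and the crossover between them.}

\vspace{1mm}
\noindent
{\footnotesize {\it Keywords:} Dynamic pitchfork bifurcation; Small noise;
Bernoulli equation; Small mass limit.}

\vspace{1mm}
\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60H10, 60J70, 34E15.}
\end{quote}

\section{Introduction}

When a molecular bond is loaded slowly, its failure results from both the
applied force and thermal noise. The usual description, which goes back to Bell
\cite{B78} and to Evans and Ritchie \cite{ER97}, is a Brownian particle in a
gradually deformed potential well. For two bonds in series, one can also ask
which bond fails. Pulling at speed $\ve$ favours the bond at the pulled end,
while noise of strength $\si$ favours neither.

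Allman and Betz \cite{AB09} answered this question for a convex potential with
a cut-off, where the two effects balance near $\ve=\si$. Aurzada, Betz and
Lifshits \cite{ABL21,ABL20} later obtained limit laws for longer chains with
convex interaction. For a smooth potential the outcome is decided at a pitchfork
bifurcation, and Allman, Betz and Hairer \cite{ABH} proved that the balance
moves to $\ve=\si^{4/3}$. Their proof, the only one we know of, treats fast and
slow pulling separately. In each regime it follows the paths through a
succession of space-time regions, using and adapting exit estimates of Berglund
and Gentz \cite{BG02,BG06}.

The proof given here needs no such regions and no distinction between regimes.
The linearised overdamped equation has one bounded solution on the negative time
axis and one on the positive time axis. At time zero they differ by a Gaussian
random variable $Z$. Subtracting these two solutions removes both the noise and
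the pulling force from the linear part of the equation, and leaves a single kick
of size $Z$. What remains is a small perturbation of a Bernoulli equation, which
we integrate path by path. The chain breaks on the side given by the sign of $Z$.

This picture is known at a formal level. The Gaussian formula for the
probability of selecting a branch is due to Kondepudi and Nelson \cite{KN85};
see also \cite[eq.~(3)]{NRZ18}. Jansons and Lythe \cite[Section~3.1.1]{JL98}
approximate the unbiased process by a Bernoulli equation with a Gaussian initial
value. Near a time-independent unstable equilibrium, Bakhtin \cite{Bak08} proved
that a Gaussian integral selects the direction of exit. The bounded solutions
are those of the classical Lyapunov--Perron method; our point is that
subtracting them turns the formal picture into a proof for all times. In the
presence of mass we borrow three devices from \cite{ABH}: an Airy function
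weight, a Lyapunov function with a mixed term, and the removal of an
Ornstein--Uhlenbeck process from the velocity. We use none of the results of
the papers mentioned above.

Section~\ref{sec:model} contains the equations and the results.
Section~\ref{sec:over} proves the central one, Theorem~\ref{thm:over}, and can
be read directly after Section~\ref{sec:model}. The linear equation is treated
in Section~\ref{sec:linear}, and the equation with mass in
Section~\ref{sec:full}.

We use the following conventions:
\begin{itemize}
\item $a\ll b$ means $a/b\to0$, and $\Phi$ is the standard normal distribution
function.
\item $C$ is a constant that may change from line to line. It never depends on
$\ve$, $\si$ or the starting time.
\item $\bbP^s$ refers to the solution started with zero initial data at time
$s<0$. The superscript is omitted in the proofs.
\end{itemize}

\section{The model and main results}\label{sec:model}

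Consider three particles, of which the left one is fixed and the right one is
pulled. Let $q$ measure how far the middle particle lags behind the midpoint. An
expansion at the inflection point of the pair potential leads in \cite{ABH} to
\begin{equation}\label{eq:full}
\dd q_t=p_t\,\dd t\;,\qquad
\ve^\beta\dd p_t=-p_t\,\dd t+\frac1\ve(tq_t-q_t^3+\ve)\,\dd t
+\frac{\si}{\sqrt\ve}\,\dd W_t\;,
\end{equation}
where $W$ is a two-sided Brownian motion and $\beta\in\bbR$. For $t>0$ there are
two wells, near $\pm\sqrt t$. The positive one corresponds to a break of the
right-hand bond. The \emph{linear model} is \eqref{eq:full} without the term
$q_t^3$, and the \emph{overdamped model} is
\begin{equation}\label{eq:over}
\dd q_t=\frac1\ve(tq_t-q_t^3+\ve)\,\dd t+\frac{\si}{\sqrt\ve}\,\dd W_t\;.
\end{equation}
All three equations have unique global solutions, by the usual energy estimate.
Define
\begin{equation}\label{eq:Pi}
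Z=\ve^{-1/4}\int_\bbR\e{-t^2/2\ve}\Big(\dd t+\frac{\si}{\sqrt\ve}\,\dd W_t\Big)\;,
\qquad
\Pi=\Phi\Big((4\pi)^{1/4}\,\frac{\ve^{3/4}}{\si}\Big)\;.
\end{equation}
The variable $Z$ has mean $\sqrt{2\pi}\,\ve^{1/4}$ and variance
$\sqrt\pi\,\si^2/\ve$, so that $\bbP\{Z>0\}=\Pi$.

\begin{theorem}\label{thm:linear}
In the linear model, for all $\ve,\si>0$ and $\beta\in\bbR$,
\[
\lim_{s\to-\infty}\bbP^s\Big\{\lim_{t\to\infty}q_t=+\infty\Big\}=\Pi\;,\qquad
\lim_{s\to-\infty}\bbP^s\Big\{\lim_{t\to\infty}q_t=-\infty\Big\}=1-\Pi\;.
\]
\end{theorem}

If $\si=\ve^{\alpha+1/2}$ and $\ve\to0$, then $\Pi\to1$ for $\alpha>1/4$ and
$\Pi\to1/2$ for $\alpha<1/4$. This is \cite[Theorem~2.1]{ABH}.

For the nonlinear equations, we consider any joint limit in which
\begin{equation}\label{eq:limit}
\ve\to0\;,\qquad \si^2/\ve\to0\;,\qquad s/\sqrt\ve\to-\infty\;,
\end{equation}
and we set $\eta=\ve^{1/4}+\si/\sqrt\ve$ and $t_1=2\sqrt{\ve\ln(1/\eta)}$.

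\begin{theorem}\label{thm:over}
Let $q$ solve \eqref{eq:over}, starting from zero at time $s$. In the limit
\eqref{eq:limit},
\begin{equation}\label{eq:main}
\sup_{t\ge t_1}\Big|\frac{q_t}{\sqrt t}-\sgn Z\Big|\to0
\quad\text{in probability.}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:full}
Let $\beta>1/2$, and let $q$ solve \eqref{eq:full} with $q_s=p_s=0$. Then
\eqref{eq:main} holds in the limit \eqref{eq:limit}.
\end{theorem}

In the formulation of \cite{ABH}, these results read as follows.

\begin{corollary}\label{cor}
Let $q$ be as in Theorem~\ref{thm:over} or Theorem~\ref{thm:full}, and let
$0<\gamma<1$. Let $I$ be any interval of times with left endpoint
$2\sqrt{\ve|\ln\si|}$; it may be unbounded and may depend on $\si$. Put
$E_\pm=\{\inf_{t\in I}(\pm q_t/\sqrt t)>\gamma\}$.
\begin{enumerate}
\item (Fast Pulling) If $\si^{4/3}\ll\ve(\si)\ll1$, then
\[
\lim_{\si\downarrow0}\liminf_{s\to-\infty}\bbP^s(E_+)=1\;.
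\]
\item (Slow Pulling) If $\si^2\ll\ve(\si)\ll\si^{4/3}$, then for both signs
\[
\lim_{\si\downarrow0}\limsup_{s\to-\infty}\big|\bbP^s(E_\pm)-1/2\big|=0\;.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\eta\ge\si$, we have $I\subset[t_1,\infty)$. By \eqref{eq:main}, the
symmetric difference of $E_\pm$ and $\{\pm Z>0\}$ has probability tending to
zero, uniformly in $s\le-1$. Finally, $\Pi\to1$ in the first case and
$\Pi\to1/2$ in the second.
\end{proof}

The corollary contains \cite[Theorems~2.2 and~2.3]{ABH}, with $c_1=2$. Indeed,
fast pulling there means $\si^{4/3}|\ln\si|^{2/3}\ll\ve\ll1$. Slow pulling means
$\ve\ll\si^{4/3}|\ln\si|^{-13/6}$, together with $\si^2|\ln\si|^3=O(\ve)$ for
\eqref{eq:over}, or $\si^{2/(1+2\delta)}\ll\ve$ with $0<\delta<\beta/2-1$ for
\eqref{eq:full}. For \eqref{eq:full}, it is also assumed there that $\beta>2$
and that $I$ is bounded.

All proofs use the variables
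\[
\tau=t/\sqrt\ve\;,\qquad x=\ve^{-1/4}q\;,\qquad w=\ve^{\beta-1/4}p\;,\qquad
B_\tau=\ve^{-1/4}W_t\;,
\]
in which $B$ is again a Brownian motion and $q/\sqrt t=x/\sqrt\tau$. A prime
denotes the derivative in $\tau$. We write
\[
m=\ve^{\beta-1/2}\;,\qquad \mu=\ve^{1/4}\;,\qquad \nu=\si/\sqrt\ve\;,\qquad
F_\tau=\mu\tau+\nu B_\tau\;.
\]
Equations \eqref{eq:full} and \eqref{eq:over} become, respectively,
\begin{gather}
mx'=w\;,\qquad \dd w=(\tau x-x^3-w/m)\,\dd\tau+\dd F\;,\label{eq:xfull}\\
\dd x=(\tau x-x^3)\,\dd\tau+\dd F\;.\label{eq:xover}
\end{gather}
They are started from zero at time $\tau_0=s/\sqrt\ve$. Moreover,
\[
Z=\int_\bbR\e{-r^2/2}\dd F_r\;,\qquad \eta=\mu+\nu\;,\qquad
\tau_1:=t_1/\sqrt\ve=2\sqrt{\ln(1/\eta)}\;,
\]
and \eqref{eq:limit} says that $\eta\to0$ and $\tau_0\to-\infty$.

\section{The linear model}\label{sec:linear}

We prove Theorem~\ref{thm:linear} by testing the equation against a solution of
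its adjoint. We need the following facts about the Airy function
\cite[Chapter~9]{DLMF}. It solves $\Ai''(z)=z\Ai(z)$. Both $\Ai$ and $\Ai'$ grow
at most polynomially at $-\infty$ and decay faster than exponentially at
$+\infty$, where $\Ai>0$ and $\ln\Ai(z)\sim-\frac23z^{3/2}$. For $a>0$ one has
$\int_\bbR\e{az}\Ai(z)\,\dd z=\e{a^3/3}$. It follows that
\[
\varphi(\tau)=\e{\tau/2m}\Ai\Big(m^{-1/3}\Big(\tau+\frac1{4m}\Big)\Big)
\]
is a Schwartz function with $\int\varphi>0$ which solves
$m\varphi''-\varphi'=\tau\varphi$.

Let $(x,w)$ solve \eqref{eq:xfull} without the cubic term, and put
$H=\varphi w+(\varphi-m\varphi')x$. The equation for $\varphi$ gives
$\dd H=\varphi\,\dd F$. Hence $H$ converges almost surely to the Gaussian variable
$H_\infty=\int_{\tau_0}^\infty\varphi\,\dd F$. For large $\tau$ we have
$\varphi=\exp(-(c+o(1))\tau^{3/2})$ with some $c>0$, and
\[
\big(\e{\tau/m}x/\varphi\big)'=\frac{\e{\tau/m}H}{m\varphi^2}\;.
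\]
If $H_\infty>0$, the right-hand side is $\exp((2c+o(1))\tau^{3/2})$, and so is
its primitive. Thus $x=\exp((c+o(1))\tau^{3/2})\to+\infty$. In the same way,
$x\to-\infty$ if $H_\infty<0$.

As $\tau_0\to-\infty$, the probability that $H_\infty>0$ tends to
$\Phi(\mu\int\varphi\,/\,\nu\|\varphi\|_{L^2})$. The Fourier transform
$\hat\varphi(k)=\int\e{-ik\tau}\varphi\,\dd\tau$ solves
$\partial_k\hat\varphi=(imk^2-k)\hat\varphi$, so
$|\hat\varphi(k)|=\e{-k^2/2}\int\varphi$ for every value of $m$. Plancherel's
identity gives $\|\varphi\|_{L^2}=(4\pi)^{-1/4}\int\varphi$. The limit is
therefore $\Pi$, which proves Theorem~\ref{thm:linear}. \qed

\section{The overdamped model}\label{sec:over}

The proof of Theorem~\ref{thm:over} has three steps:
\begin{enumerate}
\item Construct a solution $g$ of the linearised equation that is of size $\eta$
at all times and has a jump at time zero.
\item Show that $y=x-g$ satisfies $y(0)=Z+o(\eta)$.
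\item Integrate the ordinary differential equation for $y$ at positive times.
\end{enumerate}

\subsection{Step One: the bounded solution}
Define
\[
g(\tau)=\int_{-\infty}^\tau\e{(\tau^2-r^2)/2}\dd F_r\quad(\tau<0)\;,\qquad
g(\tau)=-\int_\tau^\infty\e{(\tau^2-r^2)/2}\dd F_r\quad(\tau\ge0)\;.
\]
On each half-line, $\dd g=\tau g\,\dd\tau+\dd F$. At zero we have $g(0-)-g(0)=Z$.
The process $g$ is not adapted, but we will only use it path by path.

\begin{lemma}\label{lem:g}
The probability of the event
\[
G_K=\Big\{\sup_{\tau\in\bbR}|g(\tau)|\le K\eta\;,\ \ |Z|\ge2\eta/K\Big\}
\]
tends to $1$ as $K\to\infty$, uniformly in $\mu,\nu>0$.
\end{lemma}

\begin{proof}
For the bound on $g$, it suffices by symmetry to consider $\tau\ge0$. The drift
of $F$ contributes at most $\mu\sqrt{\pi/2}$. The process
$M_\tau=\int_\tau^\infty\e{-r^2/2}\dd B_r$ is a Brownian motion evaluated at time
$\int_\tau^\infty\e{-r^2}\dd r\sim\e{-\tau^2}/2\tau$. By the law of the iterated
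logarithm at zero, $\e{\tau^2/2}M_\tau=O(\sqrt{\ln\tau/\tau})$ almost surely as
$\tau\to\infty$. So $\sup_{\tau\ge0}\e{\tau^2/2}|M_\tau|$ is finite, and its law
does not involve $\mu$ or $\nu$.

The Gaussian variable $Z/\eta$ has mean greater than $1$ if $\mu\ge\nu$, and
standard deviation greater than $1/2$ otherwise. In both cases its density on
$[-1/2,1/2]$ is bounded by an absolute constant. Hence
$\bbP\{|Z|<2\eta/K\}\le C/K$.
\end{proof}

\subsection{Step Two: negative times}
On each half-line, $y=x-g$ is continuously differentiable and solves
\begin{equation}\label{eq:y}
y'=\tau y-(y+g)^3\;.
\end{equation}
Suppose that $G_K$ occurs. Then $|y(\tau_0)|=|g(\tau_0)|\le K\eta$, and
$yy'\le0$ whenever $\tau<0$ and $|y|\ge K\eta$. Therefore $|y|\le K\eta$ and
$|x|\le2K\eta$ on $[\tau_0,0)$. Variation of constants in \eqref{eq:xover} gives
$x(0)=\int_{\tau_0}^0\e{-r^2/2}(\dd F_r-x^3\,\dd r)$. Subtracting $g(0)$, we get
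\begin{equation}\label{eq:kick}
|y(0)-Z|=\Big|\e{-\tau_0^2/2}g(\tau_0)+\int_{\tau_0}^0\e{-r^2/2}x^3\,\dd r\Big|
\le K\eta\e{-\tau_0^2/2}+11K^3\eta^3\;.
\end{equation}

\subsection{Step Three: positive times}
The next lemma is deterministic. It allows an additional perturbation $w$, which
is zero in this section and will account for the mass in Section~\ref{sec:full}.

\begin{lemma}\label{lem:ode}
Let $K\ge1$ and $0<\delta\le1/2$. There are $\kappa\in(0,\delta]$, $\eta_0>0$
and $C$, depending only on $K$ and $\delta$, such that the following holds for
$0<\eta\le\eta_0$. Let $y$ be a $C^1$ function on an interval
$I\subset[0,\infty)$ containing $0$, with $\eta/K\le y(0)\le1$ and
\begin{equation}\label{eq:ode}
y'=\tau(y-w)-(y+g-w)^3\;,\qquad |g|\le K\eta\;,\qquad |w|\le\kappa(\eta+|y|)\;.
\end{equation}
Then $\eta/(2K)\le y\le C\sqrt{1+\tau}$ on $I$, and
$|y/\sqrt\tau-1|\le\delta$ on $I\cap[\tau_1,\infty)$.
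\end{lemma}

\begin{proof}
Put $\theta=\delta/2$. As long as $y\ge\eta/(2K)$, we have $|w|\le3K\kappa y$
and $|g-w|\le C_K(\eta+\kappa y)\le C_Ky$, where $C_K$ denotes constants
depending only on $K$. Expanding the cube, we obtain
\[
\Big|\frac{y'}y-\tau+y^2\Big|\le3K\kappa\tau+C_K(\eta y+\kappa y^2)
\le\theta(1+\tau+y^2)
\]
if $\kappa$ and $\eta_0$ are small enough. The Bernoulli substitution $h=y^{-2}$
makes this inequality linear:
\[
-A_{-\theta}'h+2(1-\theta)\le h'\le-A_\theta'h+2(1+\theta)\;,\qquad
A_\theta(\tau)=(1-\theta)\tau^2-2\theta\tau\;.
\]
Since $1\le h(0)\le K^2/\eta^2$, integration gives
\begin{equation}\label{eq:h}
\e{-A_{-\theta}}+J_{-\theta}\le h\le K^2\eta^{-2}\e{-A_\theta}+J_\theta\;,
\end{equation}
where
\[
J_\theta(\tau)=2(1+\theta)\e{-A_\theta(\tau)}\int_0^\tau\e{A_\theta(r)}\dd r\;.
\]
By l'H\^opital's rule, $\tau J_{\pm\theta}(\tau)\to(1\pm\theta)/(1\mp\theta)$ as
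$\tau\to\infty$. All the claims can now be read off from \eqref{eq:h}.

First, $J_\theta$ is bounded and $A_\theta\ge3\tau^2/4-\tau/2\ge-1/12$. So
$h\le2K^2/\eta^2$ for small $\eta$. Thus $y$ never reaches $\eta/(2K)$, and
\eqref{eq:h} holds on all of $I$.

Second, the left-hand side of \eqref{eq:h} is continuous, positive and of order
$1/\tau$ at infinity. This gives $y^2\le C(1+\tau)$.

Third, for $\tau\ge\tau_1$ we have $\eta^{-2}\le\e{\tau^2/2}$, and hence
$\tau\eta^{-2}\e{-A_\theta}\le\tau\e{\tau/2-\tau^2/4}$. Since $\tau_1\to\infty$
as $\eta\to0$, it follows that, uniformly in $\tau\ge\tau_1$,
\[
\frac{1-\theta}{1+\theta}-o(1)\le\frac\tau{y^2}\le\frac{1+\theta}{1-\theta}+o(1)\;.
\]
As $(1+\theta)/(1-\theta)<(1+2\theta)^2$, we conclude that
$|y/\sqrt\tau-1|\le2\theta$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:over}]
Fix $K$ and $\delta$, suppose that $G_K$ occurs, and put $\chi=\sgn Z$. Note that
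$2\eta/K\le|Z|\le2K\eta$. By \eqref{eq:kick}, we have
$\eta/K\le\chi y(0)\le1$ once $\eta$ and $1/|\tau_0|$ are below a threshold
depending only on $K$. The pair $(\chi y,\chi g)$ also solves \eqref{eq:y}, so
for small $\eta$ Lemma~\ref{lem:ode} applies to it with $w=0$ and
$I=[0,\infty)$. Since $x=y+g$,
\[
\sup_{\tau\ge\tau_1}\Big|\frac{x}{\sqrt\tau}-\chi\Big|\le\delta+K\eta\;.
\]
Here $\delta$ is arbitrarily small, and by Lemma~\ref{lem:g} the probability of
$G_K$ is arbitrarily close to $1$.
\end{proof}

\section{The full solution}\label{sec:full}

Let $(x,w)$ solve \eqref{eq:xfull} with $\beta>1/2$, so that $m\to0$. We may
assume that $m\le1/12$. Put $u=x+w$ and $f=\tau x-x^3$. Then
\[
\dd u=f\,\dd\tau+\dd F\;,\qquad \dd w=(f-w/m)\,\dd\tau+\dd F\;,
\]
and $u$ takes over the role that $x$ played in Section~\ref{sec:over}. We split
time at $0$ and at $\tau_*=\tau_1+\eta/m$. Because $\tau_1\le\sqrt{|\ln\ve|}$ and
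$m$ is a positive power of $\ve$,
\begin{equation}\label{eq:taustar}
\tau_*\to\infty\;,\qquad \eta\le m\tau_*\to0\;.
\end{equation}
The steps are as follows:
\begin{enumerate}
\item Replace \eqref{eq:kick} by a moment estimate.
\item Show that Lemma~\ref{lem:ode} applies up to time $\tau_*$.
\item Show that after time $\tau_*$ the particle stays in its well.
\end{enumerate}

\subsection{Step One: negative times}

\begin{proposition}\label{prop:neg}
Uniformly in $\tau_0<0$,
\[
\bbE\Big|u(0)-\int_{\tau_0}^0\e{-\tau^2/2}\dd F\Big|+\bbE|w(0)|
\le C\eta(\sqrt m+\sqrt\eta)\;.
\]
\end{proposition}

\begin{proof}
For $\tau\le0$, let
\[
L=\tfrac12(u^2+w^2)+m\big(|\tau|x^2+\tfrac12x^4\big)\;,\qquad
D=|\tau|x^2+x^4+w^2/m\;.
\]
It\^o's formula gives
\[
\dd L=\big(-D-mx^2+\mu(u+w)+\nu^2\big)\,\dd\tau+\nu(u+w)\,\dd B\;.
\]
Since $\mu(u+w)\le\mu^2+L$, the drift is at most $L-D+\eta^2$. Also
$L\le x^2+\frac32mD$, so $L\le D/4$ for $\tau\le-8$. With the weight
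$\rho=\e{-|\tau+8|}$, we therefore have, for all $\tau\le0$,
\[
\dd(\rho L)+\tfrac12\rho D\,\dd\tau\le\rho\eta^2\,\dd\tau+\dd M\;,
\]
where $M$ is a local martingale with $M_{\tau_0}=0$. As $L(\tau_0)=0$ and
$L,D\ge0$, this inequality shows that $M$ is bounded below, so $\bbE M_0\le0$.
Integrating, and using $\rho\ge\e{\tau-8}$, we find
\begin{equation}\label{eq:D}
\int_{\tau_0}^0\e{\tau}\bbE\big(|\tau|x^2+x^4+w^2/m\big)\,\dd\tau\le C\eta^2\;.
\end{equation}
By variation of constants,
\begin{align*}
u(0)-\int_{\tau_0}^0\e{-\tau^2/2}\dd F
&=-\int_{\tau_0}^0\e{-\tau^2/2}(\tau w+x^3)\,\dd\tau\;,\\
w(0)&=\int_{\tau_0}^0\e{\tau/m}\big((\tau x-x^3)\,\dd\tau+\dd F\big)\;.
\end{align*}
We bound the terms in $L^1(\bbP)$, using \eqref{eq:D} and H\"older's inequality
for the measure $\e{\tau}\dd\tau\,\dd\bbP$. The two cubic terms are at most
$C(\eta^2)^{3/4}$. The term with $\tau w$ is at most $C\eta\sqrt m$. The term
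with $\tau x$ is at most
$C\eta\big(\int_{-\infty}^0|\tau|\e{(2/m-1)\tau}\dd\tau\big)^{1/2}\le C\eta m$.
Finally, the term with $\dd F$ in $w(0)$ is at most $\mu m+\nu\sqrt m$.
\end{proof}

\subsection{Step Two: reaching a well}

\begin{proposition}\label{prop:mid}
In the limit \eqref{eq:limit}, the variables
\[
\sup_{\tau_1\le\tau\le\tau_*}\Big|\frac x{\sqrt\tau}-\sgn Z\Big|
\qquad\text{and}\qquad \frac{w(\tau_*)^2}{m\tau_*^2}
\]
tend to zero in probability.
\end{proposition}

\begin{proof}
For $\tau\ge0$, put $y=u-g$. Then $x=y+g-w$, and $y$ solves the differential
equation in \eqref{eq:ode}. By Proposition~\ref{prop:neg} and
Lemma~\ref{lem:g},
\[
y(0)-Z=u(0)-\int_{\tau_0}^0\e{-\tau^2/2}\dd F-\e{-\tau_0^2/2}g(\tau_0)
\]
is $o(\eta)$ in probability. To control $w$, write $w=n+v$, where
\[
n(\tau)=\e{-\tau/m}w(0)+\int_0^\tau\e{-(\tau-r)/m}\dd F_r\;,\qquad
v'=f-v/m\;,\quad v(0)=0\;.
\]
The Brownian part of the integral has the law of $\nu\sqrt m\,U_{\tau/m}$, where
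$U_r=\e{-r}B_{({\rm e}^{2r}-1)/2}$. By the law of the iterated logarithm,
$\sup_{r\ge0}|U_r|/\sqrt{\ln(2+r)}$ is almost surely finite. Since
$\tau_*\le1/m$ eventually,
\[
\sup_{0\le\tau\le\tau_*}|n|\le|w(0)|+\mu m+O\big(\nu\sqrt{m|\ln m|}\big)=o(\eta)
\]
in probability.

Fix $K$ and $\delta$, and take $\kappa$ from Lemma~\ref{lem:ode}. From now on,
constants may depend on $K$ and $\delta$. Outside an event of vanishing
probability, $|y(0)-Z|\le\eta/K$ and $|n|\le\kappa\eta$ on $[0,\tau_*]$. Assume
this, and assume that $G_K$ occurs. Changing all signs if necessary, we may take
$Z>0$, so that $\eta/K\le y(0)\le1$.

We claim that $|v|<\kappa|y|$ on $[0,\tau_*]$. Otherwise, there is a first time
$T\in(0,\tau_*]$ at which equality holds. Lemma~\ref{lem:ode} applies on
$[0,T]$, where it gives $\eta\le2Ky$ and $y^2\le C(1+\tau)$. Hence
$|x|+|w|\le Cy$ there, and
\begin{equation}\label{eq:f}
|f|+|y'|\le C(1+\tau)y\;.
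\end{equation}
At time $T$, it follows from \eqref{eq:taustar} that eventually
\[
(|v|-\kappa y)'\le\big(C(1+\tau_*)-\kappa/m\big)y<0\;.
\]
This is impossible, because $|v|-\kappa y$ is negative before $T$ and vanishes
at $T$. The claim follows.

Lemma~\ref{lem:ode} and \eqref{eq:f} therefore hold on $[0,\tau_*]$. Since
$|x-y|\le(K+1)\eta+\delta y$, we get $|x/\sqrt\tau-1|\le3\delta$ on
$[\tau_1,\tau_*]$ for small $\eta$. Moreover,
$|v(\tau_*)|\le m\sup_{[0,\tau_*]}|f|\le Cm\tau_*^{3/2}$, so that
\[
\frac{w(\tau_*)^2}{m\tau_*^2}\le\frac{2\eta^2}{m\tau_*^2}+Cm\tau_*\to0
\]
by \eqref{eq:taustar}. It remains to take $\delta$ small and $K$ large.
\end{proof}

\subsection{Step Three: staying in the well}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Fix $0<\delta<1$, and let $S=\inf\{\tau\ge\tau_*:|x^2/\tau-1|\ge\delta\}$. Between
$\tau_*$ and $S$, the process $x$ keeps its sign, and
$|x/\sqrt\tau-\sgn x(\tau_*)|<\delta$. By Proposition~\ref{prop:mid}, it is thus
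enough to show that $\bbP\{S<\infty\}\to0$.

Condition on the past $\mathcal F_{\tau_*}$ up to time $\tau_*$. We may assume
that $x(\tau_*)\ge0$, since changing the signs of $x$, $w$ and $B$ only replaces
$\mu$ by $-\mu$, and we will only use $|\mu|\le1$. Consider the energy in a frame
that moves with the well,
\[
\mathcal E=\frac{k^2}{2m}+\frac{(x^2-\tau)^2}4\;,\qquad
k=w-\frac m{2\sqrt\tau}\;.
\]
We have $x'=k/m+1/(2\sqrt\tau)$ and $\dd k=(f-k/m+b)\,\dd\tau+\nu\,\dd B$, where
$b=\mu-\frac12\tau^{-1/2}+\frac m4\tau^{-3/2}$ satisfies $|b|\le2$. By It\^o's
formula, the drift of $\mathcal E$ before time $S$, when $x>0$, is
\[
-\frac{k^2}{m^2}+\frac{bk}m+\frac{\nu^2}{2m}
+\frac{(x^2-\tau)^2}{2\sqrt\tau\,(x+\sqrt\tau)}
\le1+\frac{\nu^2}m+\frac{2\mathcal E}\tau\;.
\]
Hence $X=\mathcal E/\tau^2+(1+\nu^2/m)/\tau$, stopped at $S$, is a nonnegative
supermartingale. If $S<\infty$, then $X(S)\ge\delta^2/4$. Therefore
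\[
\bbP\{S<\infty\mid\mathcal F_{\tau_*}\}\le4\delta^{-2}X(\tau_*)\;.
\]
By Proposition~\ref{prop:mid}, $\mathcal E(\tau_*)/\tau_*^2\to0$ in probability.
By \eqref{eq:taustar}, $(1+\nu^2/m)/\tau_*\le1/\tau_*+\eta\to0$. So the
conditional probability tends to zero in probability, and bounded convergence
completes the proof.
\end{proof}

\end{document}
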